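\documentclass[12pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amssymb}
\usepackage{mathrsfs}

\newtheorem{theo}{Theorem}[section]
\newtheorem{lem}[theo]{Lemma}
\newtheorem{prop}[theo]{Proposition}
\newtheorem{fac}[theo]{Fact}
\theoremstyle{definition}
\newtheorem{defi}[theo]{Definition}
\theoremstyle{remark}
\newtheorem{rem}[theo]{Remark}
\newtheorem{ex}[theo]{Example}

\DeclareMathOperator{\Gr}{Gr}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\PGL}{PGL}
\newcommand{\bbQ}{\mathbb{Q}}
\newcommand{\calM}{\mathscr{M}}
\newcommand{\calO}{\mathscr{O}}
\newcommand{\calHC}{\mathscr{HC}}
\newcommand{\frakl}{\mathfrak{l}}
\newcommand{\frakp}{\mathfrak{p}}
\newcommand{\reg}{{\mathrm{reg}}}
\newcommand{\Ab}{\mathbf{A}}
\newcommand{\Pb}{\mathbf{P}}
\newcommand{\leg}[2]{\left(\frac{#1}{#2}\right)}
\renewcommand{\proofname}{\normalfont\bfseries Proof}

\title[Del Pezzo surfaces violating the Hasse principle]
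{A short proof that degree four del Pezzo surfaces violating the
Hasse principle are Zariski dense}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{Del Pezzo surface, Hasse principle, moduli scheme, Jacobi symbol}
\subjclass[2010]{Primary 11G35; Secondary 14G25, 14J26, 14J10}

\begin{document}

\begin{abstract}
We give a short proof of the theorem of Jahnel and Schindler that, over any
number field, counterexamples to the Hasse principle are Zariski dense among
the del Pezzo surfaces of degree four, both in the moduli scheme and in the
Hilbert scheme.
\end{abstract}

\maketitle

\section{Introduction}

A del Pezzo surface of degree four is a non-singular complete intersection of
two quadrics in $\Pb^4$. Over a number field $K$, such a surface may have
points over all completions of $K$ and yet no $K$-rational point. It is then
called a counterexample to the Hasse principle. The first one, over $\bbQ$, is
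due to B.~Birch and Sir Peter Swinnerton-Dyer \cite[Theorem~3]{BSD} and has
the equations
\begin{align*}
T_0T_1 &= T_2^2-5T_3^2\,,\\
(T_0+T_1)(T_0+2T_1) &= T_2^2-5T_4^2\,.
\end{align*}
N.\,D.\,Q.~Nguyen \cite{Ng} extended it to a series of examples, which is
infinite under Schinzel's hypothesis. J.~Jahnel and D.~Schindler \cite{JS1}
then showed, unconditionally and for every $K$, that the counterexamples are
Zariski dense in the moduli scheme. The purpose of this note is to give a
simpler proof of their result.

Let us fix the notation needed to state it. A pencil of quadrics in $\Pb^4_K$
is a plane in the $15$-dimensional space of quinary quadratic forms, and hence
a point of the Gra\ss mann scheme $\Gr(2,15)_K$. The pencils that cut out a
non-singular surface form an open subscheme $U_\reg$, the Hilbert scheme of
degree four del Pezzo surfaces. We write $\calHC_K\subset U_\reg(K)$ for the
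set of counterexamples to the Hasse principle.

Each pencil in $U_\reg$ has five degenerate members. This identifies the
coarse moduli scheme $\calM$ with the space of five-element subsets of $\Pb^1$
modulo $\PGL_2$, which the invariants of binary quintics embed as an open
subscheme into the weighted projective plane $\Pb(1,2,3)$, see
\cite[Section~5]{HKT} and \cite[Section~1]{JS1}. The {\em invariant map\/} is
the composition
$$I\colon U_\reg\twoheadrightarrow\calM\hookrightarrow\Pb(1,2,3)_K\,.$$
The two main theorems of \cite{JS1} read as follows.

\begin{theo}[Jahnel--Schindler]\label{theo1}
For every number field $K$, the set $I(\calHC_K)$ is Zariski dense in
$\Pb(1,2,3)_K$.
\end{theo}

\begin{theo}[Jahnel--Schindler]\label{theo2}
For every number field $K$, the set $\calHC_K$ is Zariski dense in
$\Gr(2,15)_K$.
\end{theo}

We deduce both from one explicit statement. If $D\equiv1\pmod 8$ is a positive
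integer and $a\in\calO_K$ has Jacobi symbol $\leg aD=-1$, then the surface
$S^{(D;a)}$ with the equations
\begin{align}
T_0T_1 &= T_2^2-DT_4^2\,,\label{eq1}\\
(aT_0+DT_1)(T_0+aT_1) &= T_3^2-DT_4^2\label{eq2}
\end{align}
violates the Hasse principle. The arithmetic tools that we use are the Chinese
remainder theorem, Hensel's lemma, and the quadratic Hilbert symbol with its
reciprocity law.

\begin{rem}[Comparison with the original proof]
In \cite{JS1}, the left hand side of the second equation is
$(T_0+AT_1)(T_0+BT_1)$, and inert primes have to be kept out of the
determinant $B-A$ of the two linear forms. For this, $B-A$ is made a prime
element by Chebotarev's theorem. That prime is forced to split by prescribing
quadratic characters, which relies on Hasse's bound for genus one curves.
Local solubility is obtained by resolving the singularities of the reductions,
using the classification of normal cubic surfaces, and applying Weil's point
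count.

The two linear forms in (\ref{eq2}) are the coordinates of the product
$(a+\sqrt D)(T_0+T_1\sqrt D)$. This choice makes all of these steps
unnecessary. The determinant is $a^2-D$, which no inert prime can divide.
Modulo $D$, the substitution is triangular with both diagonal entries equal to
$a$, which produces the Jacobi symbol. Finally, there are obvious points over
$K(\sqrt D)$, $K(\sqrt a)$, and $K(\sqrt{aD})$, and a single conic takes care
of the primes at which these do not suffice.
\end{rem}

\begin{rem}[Earlier work]
The type of the equations and the use of reciprocity go back to \cite{BSD}.
That one may work with Hilbert symbols instead of Brauer classes is pointed
out at the end of \cite[Section~3]{JS1}, and the use of rational coordinate
changes for Theorem~\ref{theo2} is taken from \cite[Section~7]{JS1}.

The closest relative of $S^{(D;a)}$ that we know of is the counterexample
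$$uv=y^2-13x^2\,,\qquad(2u-13v)(u-6v)=z^2-13x^2$$
over $\bbQ$, due to J.~Lyczak and R.~Sarapin \cite{LS}. Its substitution is
triangular modulo $13$ and has determinant $1$. The analogues of our three
quadratic points occur in \cite{LS}, too. What is added here is the choice of
multiplication by $a+\sqrt D$ as the substitution, with both $a$ and $D$
serving as moduli.

Over $\bbQ$, Theorem~\ref{theo1} also follows from the asymptotic formula in
\cite{JS2}, which builds on the local results of \cite{JS1}. Over arbitrary
number fields, K.~Huang and Y.~Liang \cite{HL} construct one-parameter
algebraic families of counterexamples, choosing their constants by
Chebotarev's theorem.
\end{rem}

\section{A two-parameter family of del Pezzo surfaces}

The following lemma is classical, cf.\ \cite[Proposition~2.1]{Re}. We include
a proof for completeness, identifying quadratic forms with symmetric matrices.

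\begin{lem}\label{pencil}
Let $Q_1$ and $Q_2$ be linearly independent quinary quadratic forms over an
algebraically closed field of characteristic zero.

{\rm a)} The equations $Q_1=Q_2=0$ define a non-singular surface if and only
if $\det(\lambda Q_1+\mu Q_2)$ has five simple zeroes in $\Pb^1$.

{\rm b)} In this case, the set of zeroes, taken modulo $\PGL_2$, determines
the surface up to the operation of $\GL_5$.
\end{lem}

\begin{proof}
a) The Jacobian criterion fails at some point exactly when the pencil has a
basis $Q,Q'$ such that $Q'$ has a non-trivial zero on $\ker Q$. Write a
degenerate member as $Q=\mathrm{diag}(0,c_1,\ldots,c_4)$ in a suitable basis
$e_0,\ldots,e_4$. Then $Q'$ has such a zero if and only if $Q'(e_0)=0$ or
$\dim\ker Q\geq2$, that is, if and only if $Q'(e_0)c_1c_2c_3c_4=0$. This
product is the coefficient of $s$ in $\det(Q+sQ')$.

b) Move the zeroes so that $Q_1$ is non-degenerate. They are then given by the
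five distinct eigenvalues $t_i$ of $Q_1^{-1}Q_2$. The eigenvectors are
orthogonal for both forms. After scaling them, we have $Q_1=\sum X_i^2$ and
$Q_2=\sum t_iX_i^2$.
\end{proof}

\begin{prop}\label{family}
Let $K$ be a field of characteristic zero.

{\rm a)} If $a\in K$ is non-zero and $D\in K$ is a non-square, then
$S^{(D;a)}$ is a del Pezzo surface of degree four.

{\rm b)} Every degree four del Pezzo surface in $\Pb^4_{\overline K}$ is
$\GL_5(\overline K)$-equivalent to $S^{(D;a)}$ for some $a,D\in\overline K$.
\end{prop}

\begin{proof}
Let $Q_1$ and $Q_2$ be the differences of the two sides of (\ref{eq1}) and
(\ref{eq2}), respectively. The form
$$Q_2-tQ_1=aT_0^2+(a^2+D-t)T_0T_1+aDT_1^2+tT_2^2-T_3^2+(1-t)DT_4^2$$
has determinant $\frac D4\,t(1-t)\big[(t-a^2-D)^2-4a^2D\big]$. For $D\neq0$,
the five zeroes of the determinant of the pencil are therefore
$$0\,,\quad1\,,\quad\infty\,,\quad(a+\sqrt D)^2\,,\quad(a-\sqrt D)^2\,.$$

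a) The last two are distinct and do not lie in $K$, so that
Lemma~\ref{pencil}.a) applies.

b) Any five distinct points of $\Pb^1(\overline K)$ may be moved to
$0,1,\infty,\alpha^2,\beta^2$ for some $\alpha\neq\beta$. Put
$a:=\frac{\alpha+\beta}2$ and $D:=\big(\frac{\alpha-\beta}2\big)^2$, and use
Lemma~\ref{pencil}.b).
\end{proof}

\section{Points over the completions}

From now on, $K$ is a number field. Its primes include the Archimedean ones.
We call a prime $\frakl$ {\em odd\/} if it is finite and does not divide $2$,
and then write $\leg{\cdot}{\frakl}$ for the quadratic residue symbol. By
Hensel's lemma, a unit at an odd prime $\frakl$ is a square in $K_\frakl$ if
and only if it is a square modulo $\frakl$.

\begin{defi}
A pair $(a,D)$ is {\em admissible\/} if $D\equiv1\pmod8$ is a positive
integer, $a\in\calO_K$ is relatively prime to $D$, and
$$\leg aD:=\prod_{\frakl\mid D}\leg a\frakl^{\nu_\frakl(D)}=-1\,,$$
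the product being taken over the primes of $K$ that divide $D$.
\end{defi}

\begin{rem}\label{square}
For an admissible pair, some $\nu_\frakl(D)$ is odd. Hence $D$ is a non-square
in $K$ and $a\neq0$. On the other hand, $D$ is a square in $K_\frakl$ at every
prime $\frakl$ that is not odd, because it is a square in $\mathbb R$ and in
$\bbQ_2$.
\end{rem}

\begin{prop}\label{local}
Let $(a,D)$ be admissible. Then $S^{(D;a)}(K_\frakl)\neq\emptyset$ for every
prime $\frakl$ of $K$.
\end{prop}

\begin{proof}
The surface contains the points
$$(0:0:\sqrt D:\sqrt D:1)\,,\quad(1:0:0:\sqrt a:0)\,,\quad
(0:1:0:\sqrt{aD}:0)\,.$$
We may thus assume that none of $D$, $a$, and $aD$ is a square in $K_\frakl$.
Then $\frakl$ is odd and $D\not\equiv1\pmod\frakl$. As a product of two
non-residues is a residue, $a$ and $D$ cannot both be units at $\frakl$. So
$\frakl$ divides exactly one of them.

Every point $(1:y^2-D:y:z:1)$ satisfies (\ref{eq1}). It satisfies (\ref{eq2})
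if
\begin{equation}\label{eq3}
z^2-D=a+(a^2+D)(y^2-D)+aD(y^2-D)^2\,.
\end{equation}
Since $\frakl\mid aD$, the reduction of (\ref{eq3}) modulo $\frakl$ is the
conic
$$z^2=by^2+c\,,\qquad\text{where}\quad b:=a^2+D\,,\quad c:=a+D(1-D)\,.$$
In both $b$ and $c$, exactly one of the two summands vanishes modulo $\frakl$.
Hence $b,c\not\equiv0\pmod\frakl$. Each side of the equation of the conic
therefore takes $(\ell+1)/2$ values, for $\ell:=\#\calO_K/\frakl$, and so there
is a solution $(y,z)$ in $\calO_K/\frakl$. It is different from $(0,0)$ and
consequently non-singular. Hensel's lemma lifts it to a solution of
(\ref{eq3}) in $K_\frakl$.
\end{proof}

\section{A product of Hilbert symbols}

We use the standard properties of the quadratic Hilbert symbol, see
\cite[Chapter~V, \S3, and Chapter~VI, Theorem~8.1]{Ne}.

\begin{fac}\label{Hilbert}
Let $q,D\in K^*$.

{\rm i)} The symbol $(q,D)_\frakl\in\{\pm1\}$ is multiplicative in $q$. It is
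equal to $1$ if $q=y^2-Dx^2$ for some $x,y\in K_\frakl$, and in particular if
$D$ is a square in $K_\frakl$.

{\rm ii)} If $\frakl$ is odd and $q$ is a unit at $\frakl$, then
$(q,D)_\frakl=\leg q\frakl^{\nu_\frakl(D)}$.

{\rm iii)} The product of $(q,D)_\frakl$ over all primes $\frakl$ of $K$ is
equal to $1$.
\end{fac}

\begin{prop}\label{global}
Let $(a,D)$ be admissible. Then $S^{(D;a)}(K)=\emptyset$.
\end{prop}

\begin{proof}
Suppose that $(u:v:y:z:x)\in S^{(D;a)}(K)$ and put
$$u':=au+Dv\,,\qquad v':=u+av\,.$$
Then $uv=y^2-Dx^2$ and $u'v'=z^2-Dx^2$. As $D$ is a non-square, $u=v=0$ would
force $x=y=z=0$. Hence $(u,v)\neq(0,0)$. The substitution has determinant
$a^2-D\neq0$, so that $(u',v')\neq(0,0)$, as well.

Let $q$ be a non-zero one among the products $uu'$, $uv'$, $vu'$, and $vv'$.
By Fact~\ref{Hilbert}.i), we have $(u,D)_\frakl=(v,D)_\frakl$ if $uv\neq0$,
and $(u',D)_\frakl=(v',D)_\frakl$ if $u'v'\neq0$. Thus
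$$\varepsilon_\frakl:=(q,D)_\frakl$$
does not depend on the choice of $q$. Nor does it change when the coordinates
are scaled, since this multiplies $q$ by a square. To calculate
$\varepsilon_\frakl$ at a finite prime, we may therefore assume that $u$ and
$v$ are integral at $\frakl$ and that one of them is a unit, and then choose
$q$ as we please.\smallskip

\noindent
{\em First case.} $\frakl\nmid D$ and $D$ is a square in $K_\frakl$.

\noindent
Then $\varepsilon_\frakl=1$. By Remark~\ref{square}, this covers all primes
that are not odd.\smallskip

\noindent
{\em Second case.} $\frakl\nmid D$ and $D$ is a non-square in $K_\frakl$.

\noindent
Then $D$ is a non-square modulo $\frakl$, and so the determinant $a^2-D$ is a
unit. Hence one of $u'$ and $v'$ is a unit. We choose $q$ to be a unit and
find $\varepsilon_\frakl=1$ by Fact~\ref{Hilbert}.ii).\smallskip

\noindent
{\em Third case.} $\frakl\mid D$.

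\noindent
If $u$ is a unit, take $q=uu'\equiv au^2\pmod\frakl$. Otherwise, $v$ is a unit
and we take $q=vv'\equiv av^2\pmod\frakl$. Either way, Fact~\ref{Hilbert}.ii)
gives $\varepsilon_\frakl=\leg a\frakl^{\nu_\frakl(D)}$.\smallskip

Altogether, $\prod_\frakl\varepsilon_\frakl=\leg aD=-1$. This contradicts
Fact~\ref{Hilbert}.iii), applied to any fixed choice of $q$.
\end{proof}

\section{The main result}

\begin{theo}\label{counter}
For every admissible pair $(a,D)$, the surface $S^{(D;a)}$ is a del Pezzo
surface of degree four that violates the Hasse principle over $K$.
\end{theo}

\begin{proof}
By Remark~\ref{square}, Proposition~\ref{family}.a) applies. Now combine
Propositions~\ref{local} and~\ref{global}.
\end{proof}

\begin{ex}
Over $\bbQ$, the pair $(3,17)$ is admissible. It yields the counterexample
\begin{align*}
T_0T_1 &= T_2^2-17T_4^2\,,\\
(3T_0+17T_1)(T_0+3T_1) &= T_3^2-17T_4^2\,.
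\end{align*}
\end{ex}

\begin{lem}\label{dense}
For every number field $K$, the set $\Sigma$ of admissible pairs is Zariski
dense in $\Ab^2_K$.
\end{lem}

\begin{proof}
Take an odd prime number $p$ that is unramified in $K$ and a prime $\frakp$ of
$K$ above it. The integer $D_0:=p(p+8)$ satisfies $D_0\equiv1\pmod8$ and
$\nu_\frakp(D_0)=1$. The Chinese remainder theorem provides some
$a_0\in\calO_K$ that is a non-square modulo $\frakp$ and congruent to $1$
modulo all other primes of $K$ dividing $D_0$. Then the pairs
$$(a_0+mD_0,\;D_0^{2n+1})\,,\qquad m,n=0,1,2,\ldots,$$
are admissible, their Jacobi symbols being $(-1)^{2n+1}$. They form a product
of two infinite subsets of $K$, and no non-zero polynomial vanishes on such a
set.
\end{proof}

The family (\ref{eq1},\,\ref{eq2}) defines a morphism
$\Ab^2_K\to\Gr(2,15)_K$. Let $V$ be the preimage of $U_\reg$. It is open and,
by Theorem~\ref{counter}, contains $\Sigma$.

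\begin{proof}[\normalfont\bfseries Proof of Theorem~\ref{theo1}]
By Proposition~\ref{family}.b), the morphism $V\to\calM$,
$(a,D)\mapsto I(S^{(D;a)})$, is surjective. It therefore sends the dense subset
$\Sigma$ of $V$ to a dense subset of $\calM$, and hence of $\Pb(1,2,3)_K$. By
Theorem~\ref{counter}, this subset is contained in $I(\calHC_K)$.
\end{proof}

\section{Density in the Hilbert scheme}

It only remains to let the coordinates vary, too.

\begin{proof}[\normalfont\bfseries Proof of Theorem~\ref{theo2}]
By Proposition~\ref{family}.b), the morphism
$$\GL_5\times V\longrightarrow U_\reg\,,\qquad
(g,(a,D))\mapsto g\cdot S^{(D;a)}\,,$$
is surjective. As $K$ is infinite, $\GL_5(K)$ is Zariski dense in $\GL_5$.
Together with Lemma~\ref{dense}, this shows that $\GL_5(K)\times\Sigma$ is
dense in $\GL_5\times V$. Its image is thus dense in $U_\reg$, and hence in
the irreducible scheme $\Gr(2,15)_K$. Every surface in this image is
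isomorphic over $K$ to one of those in Theorem~\ref{counter}, and therefore
belongs to $\calHC_K$.
\end{proof}

\end{document}
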